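# Tight Revenue Guarantees for Pay-as-Bid Auctions with Monopoly Reserves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayes–Nash revenue of pay-as-bid auctions with monopoly reserves and independent regular bidders. Hartline, Hoy and Taggart proved that optimal revenue is at most $\frac{2e}{(e-1)\mu}\approx 3.164/\mu$ times equilibrium revenue when the allocation rule has competitive efficiency $\mu$, and noted that this bound is loose. We determine the exact worst-case ratio for every $\mu$: it is the root $\rho_\mu>1$ of $\rho-\ln\rho=1+1/\mu$. In particular, $\rho_1\approx3.146$, and this ratio is approached in sponsored-search markets where VCG with the same reserves is a $2$-approximation. We then show that matroid environments behave much better. For every matroid, we improve the ratio from $3.164$ to $2+p/(6-p)\le 2.2$, where $p$ bounds the probability that any one bidder meets his reserve. A lower bound of $2$ holds for every $p$, so the ratio for matroids is exactly $2$ in the large-market limit. Both results rest on the equal-revenue cost curves that Deng and Li use to analyze strategic disclosure in contracts.

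## 1 Introduction

Myerson's optimal auction [17] depends on every detail of the value distributions. A common simplification keeps one number per bidder, his monopoly price, and uses it as a reserve. For regular bidders in a matroid environment, the VCG mechanism with these reserves earns half of the optimal revenue, and this is tight [11].

Many markets instead charge winners their bids. Equilibria of such auctions can rarely be computed in closed form, and they may serve the wrong bidders. Hartline, Hoy and Taggart [9, 10] nevertheless obtained a revenue guarantee for every equilibrium. It depends only on the *competitive efficiency* $\mu$ of the allocation rule, which measures how well the prices faced by bidders translate into revenue. Matroid and position auctions have $\mu=1$, where their ratio is $2e/(e-1)\approx3.164$. Their welfare bounds are tight, but they leave the right revenue bound open. In particular, it has been unclear whether pay-as-bid rules can lose more than the factor $2$ of VCG.

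In this paper, we approach the question through contract design. Deng and Li [5] study an agent who discloses a cost curve $c(\cdot)$ to a principal. The principal chooses an outcome level $y$ to maximize $(1-c'(y))y$. If her optimal revenue is $R$, then $c'(y)\ge1-R/y$, so
$$c(y_2)-c(y_1)\ \ge\ y_2-y_1-R\ln(y_2/y_1).$$
The agent does best by disclosing the *equal-revenue curve*, which makes this an equality and leaves the principal indifferent among a whole range of outcomes.

A bidder with value $1$ solves the principal's problem, with $c'(y)$ the bid needed to obtain allocation $y$. His cost curve is set by his rivals. We use the inequality to bound what those rivals must pay, and we use the equality case to design bad markets.

### 1.1 Main Results

We first determine the guarantee implied by competitive efficiency. Let $\rho_\mu>1$ solve
$$\rho_\mu-\ln\rho_\mu=1+1/\mu. \tag{1}$$
Optimal revenue is at most $\rho_\mu$ times equilibrium revenue (Theorem 1), and no smaller constant is valid (Theorem 2). For $\mu=1$, the ratio is $3.146\ldots$. For $\mu=1/2$, it is $4.505\ldots$, compared with the previous $6.33$. As $\mu\to0$, it is $(1+o(1))/\mu$, so the previous leading factor $3.164$ disappears.

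The upper bound is a short refinement of the argument in [9]. The lower bound nests equal-revenue curves, so that the rivals who block one group of bidders are blocked in turn by another group. For $\mu=1$, it uses only multi-slot queries with one bid per bidder, and it separates pay-as-bid auctions from VCG.

Consequently, no argument based on competitive efficiency alone can improve on $3.146$ for matroids. We go below this barrier using the exchange property and the independence of bids. The ratio for every matroid is at most $2+p/(6-p)\le2.2$, where $p$ is the largest probability that a bidder's value meets his reserve (Theorem 3). It is at least $2$ for every $p$ (Proposition 1). This settles the large-market limit $p\to0$. For fixed $p$, we do not determine the exact matroid ratio; the remaining gap is at most $0.2$.

Auxiliary proofs are collected in the appendix.

### 1.2 Related Work

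**Revenue in equilibrium.** The closest work is that of Hartline, Hoy and Taggart [9, 10]. We use their notion of competitive efficiency and their comparison of virtual values with threshold bids, which builds on the smoothness framework [18]. Jin and Lu determined the welfare guarantee of the single-item first-price auction [14] and asked about its revenue guarantees with reserves [15]. Hartline, Shah and vonAllmen [12] study first-price auctions in the limit of large supply of identical units. Our large-market condition restricts individual participation probabilities and allows any matroid.

**Equal-revenue curves.** We take the curve, its logarithmic form, and its use as a design tool from Deng and Li [5], whose work concerns a single principal and agent. The curve appeared earlier in technology design [8], in the hold-up problem [3], and in welfare lower bounds for first-price auctions [2]. The constant $\rho_1$ also arises, through the same integral, in bounds for uniform-price auctions [4] and bilateral trade [7, 13].

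**Matroid tools.** Our matroid analysis uses the concavity of expected rank under Poisson rounding, due to Dughmi, Roughgarden and Yan [6], and the subadditivity of entropy [1]. Our lower bound of $2$ is a large-market version of the example in [11].

## 2 Model and Preliminaries

### 2.1 Bidders and Monopoly Reserves

There are $n$ risk-neutral bidders. Bidder $j$ has an independent quantile $q_j$, uniform on $(0,1)$, and value $v_j(q_j)$ per unit of allocation. The function $v_j\ge0$ is non-decreasing and has a finite, positive mean. We assume *regularity*: $(1-q)v_j(q)$ is concave. The virtual value
$$\varphi_j(q)=v_j(q)-(1-q)v_j'(q)$$
is then non-decreasing.

Fix a maximizer $q_j^0\in[0,1)$ of $(1-q)v_j(q)$, where $v_j(0):=v_j(0^+)$. The *monopoly reserve* is $r_j=v_j(q_j^0)>0$, and the *participation probability* is $p_j=1-q_j^0$. We have $\varphi_j\le0$ below $q_j^0$ and $0\le\varphi_j\le v_j$ above it. Moreover,
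$$(1-q)v_j(q)\le p_jr_j\quad\text{for all }q. \tag{2}$$

Feasible allocations form a compact convex set $\mathcal X\subseteq[0,1]^n$. Let $\mathrm{OPT}$ be the optimal revenue of a Bayesian incentive compatible, interim individually rational mechanism. In any such mechanism, a bidder's expected payment is at most his expected virtual surplus [17]. Hence bidder $j$ pays at most $p_jr_j$ in expectation, and
$$\mathrm{OPT}\le\mathbb E\Big[\max_{y\in\mathcal X}\sum_j\varphi_j(q_j)^+y_j\Big]. \tag{3}$$

### 2.2 Auctions and Competitive Efficiency

An allocation rule maps bids $\mathbf b$ to $\tilde x(\mathbf b)\in\mathcal X$, with $\tilde x_j$ non-decreasing in $b_j$. Bidder $j$ either bids at least $r_j$ or abstains, which is recorded as a bid of $0$ and yields nothing. He pays $b_j\tilde x_j(\mathbf b)$. As usual, a bidder whose value equals his reserve does not abstain. This convention matters only for distributions with atoms.

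We use the following form of the definition in [10].

**Definition 1.** The rule has *competitive efficiency at least $\mu\in(0,1]$* if, for all $\mathbf b$ and all $y\in\mathcal X$,
$$\sum_jb_j\tilde x_j(\mathbf b)\ \ge\ \mu\sum_j\int_0^\infty\big(y_j-\tilde x_j(t,\mathbf b_{-j})\big)^+dt.$$

Fix any Bayes–Nash equilibrium, possibly mixed, and let $\mathrm{Rev}$ be its expected revenue. Define
$$H_j(t)=\lim_{t'\downarrow t}\mathbb E[\tilde x_j(t',\mathbf b_{-j})],$$
the allocation that $j$ would obtain by bidding just above $t$ if he had no reserve.

Let $x_j(q)$ be the interim allocation of quantile $q$. Within an atom of the value distribution, we order quantiles by their bids. Then $x_j$ is non-decreasing [17]. Where $x_j(q)>0$, the bid $b_j(q)\in[r_j,v_j(q)]$ is determined by the utility and the allocation. It is non-decreasing in $q$, since otherwise a lower type could obtain at least as much for a smaller bid. We set $b_jx_j=0$ where $x_j=0$. Statements about quantiles hold almost everywhere.

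### 2.3 Two Consequences of Best Response

The first lemma is the equal-revenue bound in auction form.

**Lemma 1.** *Let $q>q_j^0$ have value $v$, allocation $x$, and utility $u$. Then*

*(a) $H_j(t)\le u/(v-t)$ for $r_j\le t<v$;*

*(b) $H_j(t)\le vx/(v-t)$ for $0\le t<v$.*

*Proof.* Part (a) holds because bidding just above $t$ is not a profitable deviation. It implies (b) for $t\ge r_j$, since $u\le vx$. Let $t<r_j$. If the type submits a bid, then $H_j(t)\le x$ by monotonicity. Otherwise $v>r_j$ and $u=0$, so $H_j(t)\le H_j(r_j)=0$ by (a). ∎

The second is a weighted form of Myerson's payment identity.

**Lemma 2.** *For every non-increasing $K:(q_j^0,1)\to[0,\infty]$,*
$$\int_{q_j^0}^1\varphi_jx_jK\,dq\le\int_{q_j^0}^1b_jx_jK\,dq.$$
*In particular, $\sum_j\int_{q_j^0}^1\varphi_jx_j\,dq\le\mathrm{Rev}$.*

## 3 Warm-Up: General Allocation Rules

**Theorem 1.** *If the allocation rule has competitive efficiency at least $\mu$, then every Bayes–Nash equilibrium satisfies $\mathrm{OPT}\le\rho_\mu\,\mathrm{Rev}$.*

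*Proof.* Write $\rho=\rho_\mu$, and define bidder $j$'s cost curve
$$c_j(y)=\int_0^\infty(y-H_j(t))^+dt.$$
Definition 1 and Jensen's inequality give $\sum_jc_j(y_j)\le\mathrm{Rev}/\mu$ for all $y\in\mathcal X$.

Consider a quantile $q>q_j^0$ with value $v$, virtual value $\varphi$, and allocation $x$. By Lemma 1(b),
$$c_j(y)\ge\int_0^{v(1-1/\rho)}\Big(y-\frac{vx}{v-t}\Big)dt=v\big[(1-1/\rho)y-x\ln\rho\big].$$
Since $0\le\varphi\le v$ and $c_j\ge0$, it follows that
$$(1-1/\rho)\varphi y\le\varphi x\ln\rho+c_j(y).$$
Apply this to the maximizer in (3), sum over bidders with positive virtual value, and take expectations. By Lemma 2 and (1),
$$(1-1/\rho)\,\mathrm{OPT}\le(\ln\rho+1/\mu)\,\mathrm{Rev}=(\rho-1)\,\mathrm{Rev}.\qquad∎$$

The proof counts revenue twice: once as the winners' virtual surplus, and once as the cost imposed on other bidders. The next section constructs a market in which almost every payment plays both roles.

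## 4 Tightness in Multi-Query Markets

### 4.1 Multi-Query Markets

A *multi-query market* has finitely many queries $e$, with weights $w_e>0$ that sum to $1$. Query $e$ has $k_e$ identical slots and a set of eligible bidders. An eligible bidder $j$ can use one slot, which gives him quantity $d_{ej}\in[\mu,1]$. Each bidder submits a single bid. In each query, the $k_e$ highest eligible positive bids win. A bidder's allocation is the sum of $w_ed_{ej}$ over the queries he wins.

This rule has competitive efficiency at least $\mu$. Indeed, in query $e$, every eligible bidder's threshold is at most the $k_e$-th highest eligible bid. Any $k_e$ thresholds therefore sum to at most the sum of the winning bids. Summing over queries and using $\mu\le d_{ej}\le1$ gives Definition 1.

For $\mu=1$, the feasible set is a polymatroid. Running VCG with monopoly reserves in each query is then a $2$-approximation by [11].

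### 4.2 Nested Equal-Revenue Curves

**Theorem 2.** *For every $\mu\in(0,1]$ and $\epsilon>0$, some multi-query market with regular bidders has a pure Bayes–Nash equilibrium with $\mathrm{OPT}>(\rho_\mu-\epsilon)\,\mathrm{Rev}$. The distributions can be chosen atomless, with unique monopoly prices.*

*Proof.* Write $\rho=\rho_\mu$. Fix integers $m,J\ge1$ and $M\ge2$, and let $N$ be a multiple of $M^m$.

*Construction.* A *group* $(k,r,w)$ consists of $k$ bidders with values in $[r,Mr]$, where $\Pr[v\ge t]=r/t$ on this interval. This distribution is regular, and we use the monopoly price $r$. The group has a *home query* with weight $w$ and $k$ slots. Its members are eligible there with quantity $\mu$.

The groups form a tree of depth $m$ with root $(N,1,1)$. A group $(k,r,w)$ at depth less than $m$ has $J$ children $(k/M,r_l,w_l)$, for $l=1,\dots,J$, where
$$r_l=Mr-(M-1)r\rho^{-l/J},\qquad w_l=\mu w\big(\rho^{l/J}-\rho^{(l-1)/J}\big).$$
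Members of a group are also eligible, with quantity $1$, in the home queries of its children. There is no other eligibility. Normalizing the weights to sum to $1$ scales all revenues equally, so we omit this step.

*Equilibrium.* Let every bidder bid his reserve. Since $r_l>r$, each bidder wins exactly his home query and obtains $\mu w$.

Put $r_0=r$ and $r_{J+1}=\infty$. A deviation to a bid in $[r_l,r_{l+1})$ obtains at most
$$\mu w+w_1+\dots+w_l=\mu w\rho^{l/J}=\mu w\,\frac{Mr-r}{Mr-r_l}.$$
Thus the children's reserves lie on the equal-revenue curve of the top value $Mr$. For any value $v\le Mr$, the deviation yields utility at most
$$\mu w(Mr-r)\frac{(v-r_l)^+}{Mr-r_l}\le\mu w(v-r).$$
Bidders at depth $m$ have no other query to win. Hence the profile is an equilibrium.

*Equilibrium revenue.* The group pays $P=k\mu wr$. Its children together pay
$$\sum_l\frac kM\mu w_lr_l=\kappa P,\qquad \kappa=\mu\Big[\rho-1-\Big(1-\frac1M\Big)J\big(1-\rho^{-1/J}\big)\Big].$$
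Therefore $\mathrm{Rev}=P_0\sum_{i=0}^m\kappa^i$, where $P_0$ is the payment of the root. By (1), $\kappa\to\mu(\rho-1-\ln\rho)=1$ as $M,J\to\infty$.

*Optimal revenue.* Offer each bidder the per-unit price $Mr$, which he accepts with probability $1/M$. In each query, serve the accepting members of its own group first. Give the remaining slots to accepting members of the parent group. This mechanism is truthful and individually rational.

A group pays $P$ in expectation for its home query. As $N\to\infty$, it has $(1+o(1))k/M$ accepting members. Each child's home query has $(1-1/M+o(1))k/M$ remaining slots, which these members fill. The group therefore pays an additional
$$\Big(1-\frac1M+o(1)\Big)\frac kM\cdot Mr\sum_lw_l=\Big(1-\frac1M+o(1)\Big)(\rho-1)P.$$
Let $N\to\infty$ and then $M,J\to\infty$. The resulting lower bound on $\mathrm{OPT}/\mathrm{Rev}$ tends to $1+(\rho-1)\frac m{m+1}$, which exceeds $\rho-\epsilon$ for large $m$.

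*Removing atoms.* As a function of the selling probability $s$, a bidder's revenue curve is $\min\{Mrs,r\}$. Replace it by a uniformly close, strictly concave, increasing curve that lies below it and has the same endpoints. The new distribution is atomless, is supported in $[r,Mr]$, and has unique monopoly price $r$. The equilibrium is unchanged. The price accepted with probability $1/M$ can be kept arbitrarily close to $Mr$. ∎

In this construction, a bidder's allocation can be small even though the slots he wins are plentiful. This is possible because eligibility and supply vary together across queries. We now turn to a single matroid, where all randomness in a bidder's threshold comes from independent bids.

## 5 Matroid Environments

Let $\mathcal X$ be the independence polytope of a matroid $\mathcal M$ on the bidders. The auction considers positive bids in decreasing order, with any tie-breaking rule. It accepts each bidder who is not spanned by those already accepted.

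**Theorem 3.** *Let $p=\max_jp_j$. Every Bayes–Nash equilibrium of the pay-as-bid matroid auction with monopoly reserves satisfies*
$$\mathrm{OPT}\le\Big(2+\frac p{6-p}\Big)\mathrm{Rev}\le2.2\,\mathrm{Rev}.$$

The proof has three steps. We first compare optimal and equilibrium revenue through a supporting hyperplane in logarithmic coordinates, which produces a negative correction term. We then distribute this term among the equilibrium winners. Finally, we show that each bidder's share covers the loss allowed by his equal-revenue curve.

### 5.1 Logarithmic Reparameterization

For $G\in[0,1]^n$, let $R(G)$ be the random set that omits each $j$ independently with probability $G_j$. Define
$$f(G)=\mathbb E[\operatorname{rank}R(G)],\qquad g_j(G)=\Pr[j\notin\operatorname{span}R(G)].$$
For $G'\le G$, define
$$C(G,G')=\sum_jg_j(G')\ln\frac1{G_j},\qquad C(G)=C(G,G).$$
Since $g_j(G')\le G_j$, these expressions extend continuously to $G_j=0$. Throughout, $0\cdot\infty=0$.

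**Lemma 3.** *For all $G,Q\in[0,1]^n$,*
$$f(Q)\le f(G)-C(G)+\sum_j\int_{Q_j}^1\min\Big\{1,\frac{g_j(G)}q\Big\}dq.$$

*Proof.* By continuity, assume that all coordinates are positive. Use the coordinates $\lambda_j=\ln(1/G_j)$, in which $f$ is concave [6]. To see this, write $R=R(G)$. Then $\partial f/\partial\lambda_j=g_j$ and
$$\frac{\partial^2f}{\partial\lambda_i\partial\lambda_j}=-\Pr[j\notin\operatorname{span}R,\ j\in\operatorname{span}(R+i)].$$
For fixed $R$, the event defines an equivalence relation on the elements outside $\operatorname{span}R$. Its indicator matrix consists of all-ones diagonal blocks and is positive semidefinite.

Let $Q_j'=\max\{Q_j,g_j(G)\}$. Concavity gives
$$f(Q')\le f(G)-C(G)+\sum_jg_j(G)\ln(1/Q'_j).$$
Adding an element raises the rank by at most $1$, so $f(Q)\le f(Q')+\sum_j(Q_j'-Q_j)$. Combining the two inequalities proves the claim. ∎

### 5.2 Distributing the Correction Term

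We use the subadditivity of entropy [1, Chapter 4]. For a non-negative function $Z$ of independent variables, let $\operatorname{Ent}(Z)=\mathbb E[Z\ln Z]-\mathbb EZ\ln\mathbb EZ$. Then $\operatorname{Ent}(Z)\le\sum_i\mathbb E[\operatorname{Ent}_i(Z)]$, where $\operatorname{Ent}_i$ averages over the $i$-th variable only.

Apply this to a non-increasing $\{0,1\}$-valued function $Z$ of $R=R(G)$, with mean $\pi$. We have $\operatorname{Ent}(Z)=\pi\ln(1/\pi)$. Also, $\operatorname{Ent}_i(Z)$ equals $G_i\ln(1/G_i)$ when $i$ is pivotal, and $0$ otherwise. Hence
$$\sum_i\ln\frac1{G_i}\,\Pr[Z(R)=1,\ Z(R+i)=0]\ \ge\ \pi\ln\frac1\pi. \tag{4}$$

**Lemma 4.** *Let $G'\le G$, and couple $R=R(G)\subseteq R'=R(G')$ independently across elements. Let $W\subseteq R'\setminus R$ be any random set that is independent in the contraction $\mathcal M/R$. Then*
$$\sum_j\Pr[j\in W]\ln\frac1{g_j(G)}\le C(G)-C(G,G').$$

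*Proof.* Give element $j$ the weight $\omega_j=\ln(1/g_j(G))$. For a fixed set $A$, define
$$\Gamma(A)=\sum_i\ln\frac1{G_i}\Pr[i\notin\operatorname{span}(R\cup A)].$$
By the exchange property, for every element $j$,
$$\Gamma(A)-\Gamma(A+j)=\sum_i\ln\frac1{G_i}\Pr\big[j\notin\operatorname{span}(R\cup A),\ j\in\operatorname{span}(R\cup A+i)\big].$$
Let $\pi=\Pr[j\notin\operatorname{span}(R\cup A)]\le g_j(G)$. By (4),
$$\Gamma(A)-\Gamma(A+j)\ge\pi\ln(1/\pi)\ge\pi\omega_j. \tag{5}$$

Represent $R'$ as $R\cup E$, where $E$ is a random set independent of $R$. Condition on $E$, and add its elements to $A=\emptyset$ in decreasing order of weight. The right sides of (5) sum to the expected weight selected by the greedy algorithm on $E$ in $\mathcal M/R$. Greedy finds a maximum-weight independent set, so this is at least the expected weight of $W$. The left sides sum to $\Gamma(\emptyset)-\Gamma(E)$. Finally, $\Gamma(\emptyset)=C(G)$ and $\mathbb E[\Gamma(E)]=C(G,G')$. ∎

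We now return to the equilibrium. Let $B_t$ be the set of bidders who bid more than $t$, and let $G_j(t)=\Pr[j\notin B_t]$. Abbreviate $g_j(t)=g_j(G(t))$ and $C(t)=C(G(t))$. The winners in $B_t$ form a basis of $B_t$, so
$$\mathrm{Rev}=\int_0^\infty f(G(t))\,dt. \tag{6}$$
Moreover, $H_j(t)=\Pr[j\notin\operatorname{span}(B_t\setminus\{j\})]$. Independence of bids gives
$$g_j(t)=G_j(t)H_j(t).$$

For a quantile $q$ with $x=x_j(q)>0$ and bid $b=b_j(q)$, define
$$K_j(q)=\frac1{bqx}\int_0^bg_j(t)\ln\frac bt\,dt+\int_b^\infty\ln\frac1{g_j(t)}\,\frac{dt}t.$$
This will be the share of the correction term assigned to each unit of that type's payment.

**Lemma 5.** $\displaystyle\int_0^\infty C(t)\,dt\ge\sum_j\int_{\{x_j>0\}}b_jx_jK_j\,dq.$

*Proof.* For $s<t$, the winners with bids in $(s,t]$ are independent in $\mathcal M/B_t$. Lemma 4 gives
$$C(t)\ge\sum_jg_j(s)\ln\frac1{G_j(t)}+\sum_j\Pr[j\text{ wins},\ s<b_j\le t]\ln\frac1{g_j(t)}.$$
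Average this inequality over $s$ uniform in $(0,t)$, and then integrate over $t$.

For the first sum, the set $\{q:x_j(q)>0,\ b_j(q)>t\}$ is a top interval of length at most $1-G_j(t)$. The integral of $dq/q$ over it is therefore at most $\ln(1/G_j(t))$. Bidder $j$ contributes at least
$$\int_{\{x_j>0\}}\frac{dq}q\int_0^{b_j(q)}\frac{dt}t\int_0^tg_j(s)\,ds=\int_{\{x_j>0\}}\frac{dq}q\int_0^{b_j(q)}g_j(s)\ln\frac{b_j(q)}s\,ds.$$
For the second sum, a bid $b\le t$ exceeds $s$ with probability $b/t$. Bidder $j$ contributes
$$\int_{\{x_j>0\}}b_j(q)x_j(q)\int_{b_j(q)}^\infty\ln\frac1{g_j(t)}\,\frac{dt}t\,dq.$$
These are the two parts of $\int b_jx_jK_j\,dq$. ∎

### 5.3 The Single-Bidder Inequality

Set $\eta=p/6$ and $\beta=1-\eta$. We fix a bidder and drop his index. The next lemma compares a type with every lower type, because Lemma 2 requires non-increasing weights.

**Lemma 6.** *If $q'\le q$ and $x(q')>0$, then*
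$$\int_0^{\beta v(q)}\min\Big\{1,\frac{g(t)}q\Big\}dt\le v(q)\,x(q)\,\big(\beta+K(q')\big).$$

*Proof.* Rescale money so that $v(q)=1$. Let $b=b(q')\in[r,1]$ and $x'=x(q')$. Every quantile above $q'$ bids at least $b$. For $t<b$, we thus have $G(t)\le q'$ and $H(t)\le x'$, so
$$g(t)\le q'x'. \tag{7}$$
If $b\ge\beta$, the claim follows immediately.

Assume $b<\beta$, and put $a=1-b>\eta$. Let $u$ be the utility of quantile $q$, and set $y=u/a$. This type could bid $b$, and he actually bids at least $b$. Hence $x'\le y\le x(q)\le1$. Lemma 1(a) and (2) give
$$g(t)\le\frac{ay}{1-t}\quad(b\le t<1),\qquad q\ge\theta:=1-pb\ge a. \tag{8}$$
It suffices to show that
$$\frac1y\int_0^\beta\min\Big\{1,\frac{g(t)}q\Big\}dt-K(q')\le\beta. \tag{9}$$

*Bids below $b$.* We have $qy\ge q'x'$. By (7), the range $t<b$ contributes to the left side of (9) at most
$$\int_0^b\frac{g(t)}{q'x'}\Big(1-\frac1b\ln\frac bt\Big)dt\le\int_0^b\Big(1-\frac1b\ln\frac bt\Big)^+dt=b-1+e^{-b}.$$

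*Bids above $b$.* Put $L=\ln(1/y)\ge0$. By (8), the range $t\ge b$ contributes at most $I(L)-\Lambda(L)$, where
$$I(w)=\int_b^\beta\min\Big\{e^w,\frac a{\theta(1-t)}\Big\}dt,\qquad\Lambda(w)=\int_b^1\Big(w+\ln\frac{1-t}a\Big)^+\frac{dt}t.$$
These are the values attained on the equal-revenue curve. Since $I(0)=\beta-b$ and $\Lambda(0)=0$, inequality (9) follows once we prove
$$\int_0^\infty(a-\Lambda'(w))^+dw+\int_0^\infty(I'(w)-a)^+dw\le1-e^{-b}. \tag{10}$$
Differentiation gives
$$\Lambda'(w)=\ln\frac{1-ae^{-w}}b,\qquad I'(w)=\big(a\min\{e^w,1/\theta\}-\eta e^w\big)^+.$$

In the first integral of (10), substitute $\sigma=\Lambda'(w)$, so that $dw=b\,d\sigma/(e^{-\sigma}-b)$. Since $e^{-\sigma}-b\ge a-\sigma$,
$$\int_0^\infty(a-\Lambda'(w))^+dw=\int_0^a\frac{b(a-\sigma)}{e^{-\sigma}-b}\,d\sigma\le ab.$$

The second integral vanishes unless $a(1-\theta)>\eta$, that is, unless $6ab>1$. If it vanishes, then (10) follows from $ab\le b-b^2/2\le1-e^{-b}$.

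Suppose $6ab>1$. The integrand is positive exactly when $e^w$ lies between $a/(a-\eta)$ and $a(1-\theta)/(\theta\eta)$. Integrating on each side of $e^w=1/\theta$, the non-logarithmic terms cancel and leave
$$\frac a\theta\Big[(1-\theta)\ln\frac{1-\theta}{\eta/a}+\theta\ln\frac\theta{1-\eta/a}\Big].$$
Using $a\le\theta$ and $\ln s\le s-1$, this is at most
$$\frac{(1-\theta-\eta/a)^2}{(\eta/a)(1-\eta/a)}=\frac{p(6ab-1)^2}{6a-p}\le\frac{(6ab-1)^2}{6a-1}.$$
Appendix A.2 verifies that, for $a=1-b$ and $6ab>1$,
$$ab+\frac{(6ab-1)^2}{6a-1}\le1-e^{-b}. \tag{11}$$
This proves (10). ∎

### 5.4 Revenue Guarantee and Tightness

*Proof of Theorem 3.* For $z\ge0$, let $Q_j(z)=\Pr[\varphi_j\le z]$. By (3) and the optimality of the greedy algorithm,
$$\mathrm{OPT}\le\int_0^\infty f(Q(z))\,dz.$$
Apply Lemma 3 with $Q=Q(z)$ and $G=G(\beta z)$, integrate over $z$, and substitute $t=\beta z$. By (6),
$$\beta\,\mathrm{OPT}\le\mathrm{Rev}-\int_0^\infty C(t)\,dt+\sum_j\int_{q_j^0}^1\int_0^{\beta\varphi_j(q)}\min\Big\{1,\frac{g_j(t)}q\Big\}dt\,dq. \tag{12}$$
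Here $\int C(t)\,dt\le\mathrm{Rev}<\infty$, by Lemma 3 with $Q=(1,\dots,1)$.

If $x_j(q)=0$, the innermost integral in (12) vanishes by Lemma 1(b). If $x_j(q)>0$, define
$$\underline K_j(q)=\inf\{K_j(q'):q'\le q,\ x_j(q')>0\}.$$
Set $\underline K_j=\infty$ where $x_j=0$, so that $\underline K_j$ is non-increasing.

The innermost integrand is non-decreasing in $t$, and $\varphi_j\le v_j$. Its integral up to $\beta\varphi_j(q)$ is thus at most $\varphi_j(q)/v_j(q)$ times its integral up to $\beta v_j(q)$. By Lemma 6, the last term of (12) is at most
$$\sum_j\int_{q_j^0}^1\varphi_jx_j(\beta+\underline K_j)\,dq\ \le\ \beta\,\mathrm{Rev}+\sum_j\int_{\{x_j>0\}}b_jx_jK_j\,dq\ \le\ \beta\,\mathrm{Rev}+\int_0^\infty C(t)\,dt.$$
The two inequalities use Lemma 2 and Lemma 5, respectively. Substituting into (12) gives
$$\mathrm{OPT}\le\Big(1+\frac1\beta\Big)\mathrm{Rev}=\Big(2+\frac p{6-p}\Big)\mathrm{Rev}.\qquad∎$$

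The constant $2$ cannot be improved, however small the bidders are.

**Proposition 1.** *For every $p\in(0,1)$ and $\epsilon>0$, there is a uniform matroid with regular bidders, each with participation probability $p$, and a Bayes–Nash equilibrium such that $\mathrm{OPT}>(2-\epsilon)\,\mathrm{Rev}$.*

Together, Theorem 3 and Proposition 1 show that the worst-case ratio over all matroids tends to exactly $2$ as $p\to0$. In this limit, pay-as-bid auctions have the same revenue guarantee as VCG.

## 6 Conclusion

This paper determines the revenue guarantee that competitive efficiency provides for pay-as-bid auctions with monopoly reserves. Nested equal-revenue curves approach the ratio $\rho_\mu$ for every $\mu$. In matroid environments, the same curves yield a ratio between $2$ and $2.2$, and exactly $2$ in large markets. We conjecture that $2$ is the answer for all matroids. The loss in our proof comes from the factor $1/q$ in Lemma 3, which is large for bidders who almost always meet their reserves.

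## A Missing Proofs

### A.1 Proof of Lemma 2

Drop the bidder's index. Let $U(q)$ be the best-response utility at value $v(q)$. This utility is $1$-Lipschitz in the value, and regularity makes $v$ locally Lipschitz. Hence $U$ is locally Lipschitz.

Best response gives $U(q')-U(q)\ge x(q)(v(q')-v(q))$ for all $q'$, so $U'=xv'$ almost everywhere. Every bid is at least $r$, so $U(q)\to0$ as $q\downarrow q^0$. For $Q<1$, it follows that
$$\int_{q^0}^Qbx\,dq=\int_{q^0}^Q(vx-U)\,dq=\int_{q^0}^Qx\big(v-(Q-q)v'\big)dq\ge\int_{q^0}^Q\varphi x\,dq.$$
Monotone convergence extends the inequality between the first and last terms to $Q=1$. Each set $\{K>s\}$ is an initial interval of $(q^0,1)$. Integrating over $s\ge0$ proves the lemma. ∎

### A.2 Proof of Inequality (11)

For $b\in(0,1)$, Taylor's theorem gives
$$1-e^{-b}-ab\ge\frac{b^2}2+\frac{b^3}6-\frac{b^4}{24}\ge\frac{b^2(4+b)}8.$$
Let $h(b)=(6ab-1)/b=6-6b-1/b$. The assumption $6ab>1$ implies $h(b)>0$ and $b<0.8$. It suffices to show that
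$$h(b)^2\le T(b):=\frac{(6a-1)(4+b)}8=\frac{20-19b-6b^2}8.$$
The function $T$ is decreasing. We consider three cases.

- If $b\le0.45$, then $h(b)^2\le(6-2\sqrt6)^2<1.24<T(0.45)\le T(b)$.
- If $0.45\le b\le0.75$, then $1/b\ge4-4b$ gives $h(b)\le2-2b$. The inequality $(2-2b)^2\le T(b)$ is equivalent to $38b^2-45b+12\le0$. This convex quadratic equals $-0.555$ and $-0.375$ at the two endpoints.
- If $0.75\le b<0.8$, then $h(b)\le h(0.75)=1/6$, while $T(b)\ge T(0.8)=0.12>1/36$. ∎

### A.3 Proof of Proposition 1

Consider $k$ identical units, $n_0=\lceil k/p\rceil>k$ strong bidders, and $2n_0$ weak bidders. Fix $\delta\in(0,1)$, and write $s=1-q$.

For $s\le p$, a strong bidder has value $(p/s)^{1-\delta}$ and a weak bidder has value $1$. For $s>p$, both have value $p(1-s)/((1-p)s)$. Both revenue curves are concave and have their unique maximum at $s=p$. Thus every bidder has reserve $1$ and participation probability $p$.

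Let a strong bidder with value $v>1$ bid $\mathbb E[\max\{1,Y\}\mid Y<v]$, where $Y$ is the $k$-th highest value among the other strong bidders. This is the standard symmetric equilibrium of the pay-as-bid auction among the strong bidders with reserve $1$ [16]. These bids exceed $1$.

Let weak bidders with value $1$ bid $1$, and let all types with value below $1$ abstain. No weak bidder can obtain positive utility. The weak bids do not affect a strong bidder's payoff from any bid above $1$, and they can only lower his payoff from bidding $1$. Hence the profile is an equilibrium.

Each strong bidder pays at most $p$ in expectation. Weak bidders pay $1$ for each unit left over. Therefore
$$\mathrm{Rev}\le n_0p+\mathbb E\big[(k-\operatorname{Bin}(n_0,p))^+\big]=k+O(\sqrt k).$$

For comparison, fix $M>1$. Offer units to the strong bidders at price $M^{1-\delta}$, which each accepts with probability $p/M$. Offer the remaining units to the weak bidders at price $1$. As $k\to\infty$, the law of large numbers gives revenue
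$$(1+o(1))\,k\big(M^{-\delta}+1-1/M\big).$$
Choosing $M$ large, then $\delta$ small, and then $k$ large proves the claim. ∎
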